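# Local limits of critical first-passage percolation under lower-tail conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider first-passage percolation on $\mathbb Z^2$ in which each edge has weight zero with probability $1/2$, and let $T_n$ be the passage time from the origin to the boundary of $[-n,n]^2$. Damron, Hanson, Harper and Lam proved that if $T_n\to\infty$ and $L$ is fixed, then the law of the weights given $T_n\le L$ tends to the incipient infinite cluster (IIC) measure. We treat every sequence of budgets $L_n$ and every critical weight distribution, with no moment assumption. We give an explicit necessary and sufficient condition for convergence to the IIC, and we identify the limits when it fails. Among them is a one-parameter family of measures joining the product measure to the IIC.

## 1. Introduction

### 1.1 Background

In first-passage percolation (FPP), the edges of a lattice carry independent nonnegative weights, and the distance between two vertices is the least total weight of a path joining them; see [1]. The model on $\mathbb Z^2$ is critical when the weights vanish with probability $1/2$. Distances then grow at most logarithmically, at a rate set by the smallest positive weights [7].

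If the weights are resampled over time, critical FPP can have exceptional times at which a ball of finite radius is infinite [4]. Motivated by this, Damron, Hanson, Harper and Lam [5] conditioned the passage time to a distant boundary to be at most a constant $L$. Assuming that the unconditioned time diverges, they showed that the limiting environment is Kesten's IIC [13] for every $L$. Thus none of the budget is spent near the origin.

We determine how large the budget can be before this stops being true, and what is seen beyond that point. When the positive weights are bounded away from zero, the threshold is at the order of the typical passage time. When they accumulate at zero and the passage time diverges, far less conditioning is needed: the IIC appears exactly when the budget is below the median by much more than the variance scale.

For larger budgets we prove a Gibbs conditioning principle. Such principles are classical for independent sums; see [2] for non-identically distributed terms. Our division into cases parallels Dolgopyat's local limit theorem for independent summands [9]. The limiting measures are exponential tilts. Related weightings by the number of nested circuits or loops appear in [12, 19].

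### 1.2 Formal definitions and main results

Let $(t_e)$ be i.i.d. nonnegative weights on the edges of $\mathbb Z^2$, with law $\mathbb P$ and distribution function $F$. Throughout,
$$F(0)=1/2 .$$
For vertex sets $A,A'$, let $T(A,A')$ be the infimum of $\sum_{e\in\gamma}t_e$ over paths $\gamma$ from $A$ to $A'$. Define $\tau(A,A')$ in the same way from the weights $\mathbf 1_{\{t_e>0\}}$. Put $B(n)=[-n,n]^2$, $T_n=T(0,\partial B(n))$ and $\tau_n=\tau(0,\partial B(n))$. For $k\ge2$ and $n\ge4$, set
$$a_k=\inf\{x:F(x)\ge \tfrac12+2^{-k}\},\qquad I=\lim_k a_k,\qquad N=\lfloor\log_2n\rfloor,\qquad \sigma_n^2=\sum_{k=2}^Na_k^2 .$$
Let $m_n$ be a median of $T_n$. By [7, Cor. 1.3], $\rho=\lim T_n$ is a.s. finite if $\sum a_k<\infty$ and a.s. infinite otherwise. Under a moment assumption, $\operatorname{Var}T_n$ has order $\sigma_n^2$ [7].

Fix numbers $L_n\ge0$ and write
$$\mathbb P_n=\mathbb P(\,\cdot\mid T_n\le L_n).$$
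Convergence of measures will mean convergence in total variation of their restrictions to each box. The IIC measure is $\widetilde\nu=\lim\mathbb P(\,\cdot\mid T_n=0)$. The main theorem of [5] states that $\mathbb P_n(E)\to\widetilde\nu(E)$ for cylinder events $E$ when $L_n$ is constant and $\sum a_k=\infty$.

**Theorem 1.1.** *We have $\mathbb P_n\to\widetilde\nu$ if and only if*
$$
\begin{cases}
L_n\to0&\text{when }\sum a_k<\infty,\\
(m_n-L_n)/\sigma_n^2\to\infty&\text{when }\sum a_k=\infty\text{ and }I=0,\\
L_n/\log n\to0&\text{when }I>0 .
\end{cases}\tag{1.1}
$$

The choice $L_n=0$ shows that $m_n/\sigma_n^2\to\infty$ in the second case. So in that case every sequence $L_n\le(1-\epsilon)m_n$ produces the IIC. For example, take bounded weights with $a_k=k^{-\beta}$ and $0<\beta<1/2$. The median has order $(\log n)^{1-\beta}$, and the IIC appears exactly when $m_n-L_n\gg(\log n)^{1-2\beta}$.

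The final estimate of [5] is linear in $L$, so that proof also covers $L_n=o(\sum_{k\le N}a_k)$. In particular, sufficiency in the third case is essentially due to its authors.

To describe the other limits, define probability measures $Q_{n,\lambda}$, for $\lambda\in[0,\infty]$, by
$$dQ_{n,\lambda}\propto e^{-\lambda T_n}\,d\mathbb P ,\qquad\text{where }e^{-\infty\cdot x}=\mathbf 1_{\{x=0\}} .$$

**Proposition 1.2.** *The limit $\nu_\lambda=\lim_nQ_{n,\lambda}$ exists, uniformly in $\lambda\in[0,\infty]$. The map $\lambda\mapsto\nu_\lambda$ is continuous and injective, with $\nu_0=\mathbb P$ and $\nu_\infty=\widetilde\nu$.*

Choose $\lambda_n\in[0,\infty)$ so that either $L_n$ is a median of $T_n$ under $Q_{n,\lambda_n}$, or $\lambda_n=0$ and $\mathbb P(T_n\le L_n)\ge1/2$. This is possible because $Q_{n,\lambda}(T_n\le L_n)$ is continuous in $\lambda$ and tends to $1$ as $\lambda\to\infty$. If $I>0$, write $\langle x\rangle=x-I\lfloor x/I\rfloor$.

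**Theorem 1.3.**

1. *Suppose $\sum a_k^2<\infty$. There are constants $z_n$ such that $T_n-z_n$ converges in $\mathbb P$-probability to an atomless variable $Z$. Suppose $\mathbb P(T_n\le L_n)\to q$. If $q=0$, then $\mathbb P_n\to\widetilde\nu$. If $q>0$, then $\mathbb P_n\to\mathbb P(\,\cdot\mid Z\le z)$, where $z\le\infty$ satisfies $\mathbb P(Z\le z)=q$.*

2. *Suppose $\sum a_k^2=\infty$ and $\lambda_n\to\lambda\in[0,\infty]$. If $\lambda\in\{0,\infty\}$, or if $\sum(a_k-I)^2=\infty$, then $\mathbb P_n\to\nu_\lambda$.*

3. *Suppose $I>0$, $\sum(a_k-I)^2<\infty$ and $\lambda_n\to\lambda\in(0,\infty)$. There are constants $z_n$ such that $T_n-I\tau_n-z_n$ converges in $\nu_\lambda$-probability to a variable $Z$. Define probability measures by*
$$d\nu_{\lambda,\theta}\propto e^{-\lambda\langle\theta-Z\rangle}\,d\nu_\lambda .$$
*Then $\mathbb P_n-\nu_{\lambda,\theta_n}\to0$ for some $\theta_n\in[0,I)$.*

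The proof also works along subsequences, so the theorem covers every $F$ and every $(L_n)$.

*Remark 1.1.* When $\sum(a_k-I)^2=\infty$, each $\nu_\lambda$ with $\lambda<\infty$ occurs: take $L_n$ to be a median under $Q_{n,\lambda}$. The periodic factor in item 3 is a counterpart in FPP of the parity examples in [5, App. A]. It is constant if all weights lie in $I\mathbb Z$.

The proofs occupy six steps. Step 1 constructs $\nu_\lambda$. Steps 2 and 3 split $T_n$ into weakly dependent blocks and extract independent summands. Step 4 proves that (1.1) is sufficient, Step 5 treats bounded $\lambda_n$, and Step 6 combines the two. A lemma comparing $T$ with $\tau$ is proved in Section 3.

## 2. Proofs of the main results

Call an edge *open* if $t_e=0$ and *closed* otherwise. Monotonicity always refers to the weights. Positive constants $c,C$ may depend on $F$ and change from line to line. We use the Russo–Seymour–Welsh (RSW), Harris and BK inequalities as in [11]. Write $B_k=B(2^k)$ and $B_{-1}=\{0\}$, and let $\mathcal F_k$ be generated by the weights in $B_k$.

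### 2.1 Step 1: circuits and tilted measures

A *circuit* is a self-avoiding closed path with the origin in its interior. We also allow the trivial circuit $\{0\}$, and count it as open. A circuit *surrounds* a set contained in its interior, and a set *lies within* the circuit if it is contained in the closure of the interior. If an open circuit $D$ lies within a circuit $D'$, then
$$T(0,D')=T(0,D)+T(D,D'),\tag{2.1}$$
and likewise for $\tau$. Decompositions of this kind go back to Kesten and Zhang [15].

Let $\mathcal D_k$ be the outermost open circuit in $B_k$, and let $\mathcal D_k^+$ be the innermost open circuit surrounding $B_k$. By RSW,
$$\mathbb P(\mathcal D_k\text{ does not surround }B_{k-r})\le Ce^{-cr}\quad(r\le k),\qquad \mathbb P(\mathcal D_k^+\not\subset B_{k+r})\le Ce^{-cr}.\tag{2.2}$$
Let $\mathcal G_k$ be generated by $\mathcal D_k$ and the weights of edges not in its interior. For a circuit $D$, define $dQ^D_\lambda\propto e^{-\lambda T(0,D)}d\mathbb P$. We have two basic properties.

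- **(H)** A nonnegative increasing variable has no larger mean under $Q^D_\lambda$, or under $\mathbb P_n$, than under $\mathbb P$. This is Harris' inequality.
- **(M)** If $B_k$ lies within $D$, then under $Q^D_\lambda$ and given $\mathcal G_k$, the weights inside $\mathcal D_k$ have law $Q^{\mathcal D_k}_\lambda$. This follows from (2.1), since the event $\{\mathcal D_k=\Gamma\}$ does not involve the interior of $\Gamma$.

The next lemma extends Kesten's construction [13] to all $\lambda$.

**Lemma 2.1.** *If $D,D'$ surround $B_k$, $E\in\mathcal F_j$ with $0\le j\le k$, and $\lambda\in[0,\infty]$, then*
$$|Q^D_\lambda(E)-Q^{D'}_\lambda(E)|\le Ce^{-c(k-j)}.$$

*Proof.* Fix $j,E,\lambda$. Let $d_k$ be the supremum of the left side over $D,D'$, and put $d_k=1$ for $k<j$.

Let $k\ge j$ and let $D$ surround $B_{k+2}$. The variables $u=T(0,\partial B_{k+1})$ and $v=T(\partial B_{k+1},D)$ are independent, and $T(0,D)\ge u+v$. Equality holds if $B_{k+1}\setminus B_k$ and $B_{k+2}\setminus B_{k+1}$ contain open circuits and an open path joins $\partial B_k$ to $\partial B_{k+2}$. This event is decreasing and independent of $\mathcal F_k$, and its probability is at least some $c_0\in(0,1/2)$. Harris' inequality gives
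$$c_0\le\frac{\mathbb E[e^{-\lambda T(0,D)}\mid\mathcal F_k]}{\mathbb E[e^{-\lambda u}\mid\mathcal F_k]\;\mathbb Ee^{-\lambda v}}\le1 .$$
Hence, on $\mathcal F_k$, we can write $Q_\lambda^D=c_0Q^{\partial B_{k+1}}_\lambda+(1-c_0)\pi^D$ with $\pi^D$ a probability measure. This measure inherits (M), and $\pi^D\le2Q^D_\lambda$.

Sample $\mathcal D_k$ independently from $\pi^D$ and $\pi^{D'}$. Let $r$ be least such that both samples surround $B_{k-r}$, with $r=k+1$ if they surround no such box. Then
$$|Q^D_\lambda(E)-Q^{D'}_\lambda(E)|\le(1-c_0)\,\mathbb E\,d_{k-r}.$$
By (H) and (2.2), $r$ has a uniform exponential tail. So there is a uniform $\eta>0$ with $(1-c_0)\mathbb Ee^{\eta(r+2)}\le1$. Induction on $k$ now gives $d_k\le e^{-\eta(k-j-1)}$. ∎

*Proof of Proposition 1.2.* The lemma gives uniform convergence. Each $Q_{n,\lambda}$ is continuous in $\lambda\in[0,\infty]$, so $\nu_\lambda$ is too. Given that $\partial B(1)$ is open, the four edges at the origin have density proportional to $e^{-\lambda\min_e t_e}$. The conditional probability that all four are closed is therefore strictly decreasing in $\lambda$. This proves injectivity, and also
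$$\nu_\lambda(T_1>0)>0\qquad\text{for }\lambda<\infty.\tag{2.3}$$
∎

We record two further estimates for $Q=Q_{n,\lambda}$. By (M), (H), (2.2) and Lemma 2.1,
$$\mathbb E_Q\big|Q(E\mid\mathcal G_k)-\nu_\lambda(E)\big|\le Ce^{-c(k-j)}\qquad(E\in\mathcal F_j,\ j\le k\le N).\tag{2.4}$$
Next, suppose that $1\le j<k\le N+1$ and that $E$ depends only on edges of $B_k$ that are not edges of $B_j$. Then
$$Q(E)\le C^{k-j}\,\mathbb P(E).\tag{2.5}$$
Indeed, put $u=T(0,\partial B_j)$ and $v=T(B_k,\partial B(n))$. Then $u,v,E$ are independent and $T_n\ge u+v$. Equality holds if $B_j\setminus B_{j-1}$ and $B_{k+1}\setminus B_k$ contain open circuits joined by an open path, which has probability at least $c^{k-j}$. So $\mathbb Ee^{-\lambda T_n}\ge c^{k-j}\,\mathbb Ee^{-\lambda u}\,\mathbb Ee^{-\lambda v}$ by Harris' inequality, and (2.5) follows.

### 2.2 Step 2: decomposition into blocks

The following lemma is proved in Section 3.

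**Lemma 2.2.** *There is $c_1\in(0,1)$ such that, with $b_k=a_{\max(2,\lfloor c_1k\rfloor)}$, the following holds for each $k$ and each $n\le2^k$, outside an event of $\mathbb P$-probability at most $Ce^{-ck}$. Let $D$ be an open circuit that surrounds $B(2^{(1-c_1)k})$ and lies within $D'$, where $D'$ is either $\partial B(n)$ or an open circuit in $B(2^{(1+c_1)k})$. If $\tau(D,D')\le c_1k$, then*
$$T(D,D')\le b_k\,\tau(D,D').$$

If $F(I)>1/2$, then $b_k=I$ for large $k$. In that case we enlarge $C$ and take $b_k=I$ for all $k$. Monotonicity of $(a_k)$ gives $\sum_{k\le N+1}b_k^2\le C\sigma_n^2$. It also shows that the series $\sum(a_k-I)^2$, $\sum(b_k-I)^2$ and $\sum(a_{7k}-I)^2$ converge or diverge together.

For $k\ge0$, let
$$Y_k=T(\mathcal D_{k-1},\mathcal D_k^+),\qquad Y_k'=\tau(\mathcal D_{k-1},\mathcal D_k^+).$$
These variables are increasing, since each is a minimum over pairs consisting of an open circuit in $B_{k-1}$ and an open circuit surrounding $B_k$. They satisfy
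$$\mathbb P(Y_k'>x)\le Ce^{-c\sqrt x},\qquad\mathbb P(Y_k>b_kY_k')\le Ce^{-c\sqrt k}.\tag{2.6}$$
For the first bound, take $r=\lfloor\sqrt x\rfloor$. Outside probability $Ce^{-cr}$, $Y'_k$ is at most a constant plus the sum of the $\tau$-crossing times of $O(r)$ rectangles of bounded aspect ratio. Each crossing time is a maximal number of edge-disjoint closed dual crossings, and so has a uniform exponential tail by RSW and BK. The second bound follows from the first, (2.2) and Lemma 2.2.

Define
$$\Delta_k=T(\mathcal D_{k-1},\mathcal D_k)\quad(0\le k\le N),\qquad\Delta_{N+1}=T(\mathcal D_N,\partial B(n)),$$
and define $\Delta'_k$ in the same way from $\tau$. Then $T_n=\sum\Delta_k$, $\Delta_k\le Y_k$ and $\Delta_k'\le Y_k'$. Write $R=T-I\tau$, which is a.s. nonnegative, and put
$$\widehat T_n=\sum_{k=0}^{N+1}\min(\Delta_k,b_k\Delta_k'),\qquad\xi_k=\min(\Delta_k,b_k\Delta'_k)-I\Delta_k'\in[0,(b_k-I)Y_k'].$$

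**Lemma 2.3.** *Let $Q=Q_{n',\lambda}$ with $n'\ge n$ and $\lambda<\infty$. The following hold uniformly in $n,n',\lambda$.*

1. *The variables $T_n-\widehat T_n\ge0$ are tight, and $\operatorname{Var}_Q\widehat T_n\le C\sigma_n^2$.*
2. *If $\sum(a_k-I)^2<\infty$, then for each $\epsilon>0$,*
$$Q\Big(\Big|R(\mathcal D_K,\partial B(n))-\sum_{k=K+1}^{N+1}\mathbb E_Q\xi_k\Big|>\epsilon\Big)\to0\qquad\text{as }K\to\infty,\ K\le N.$$
*If $F(I)>1/2$, this also holds for $\epsilon=0$.*

*Proof.* Put $j=k-\lceil k^{1/3}\rceil$, and consider the event that $\mathcal D_{k-1}$ surrounds $B_j$ and $\Delta_k>b_k\Delta_k'$. It depends only on edges of $B_k$ outside $B_j$. By Lemma 2.2 and (2.6), its $\mathbb P$-probability is at most $Ce^{-c\sqrt k}$. So (2.5), (H) and (2.2) give
$$Q(\Delta_k>b_k\Delta_k')\le Ce^{-ck^{1/3}}.$$
This is summable in $k$. For each fixed $k$, the variables $\Delta_k\le Y_k$ are tight by (H). Hence $T_n-\widehat T_n$ is tight.

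The pair $(\Delta_k,\Delta_k')$ is measurable with respect to both $\mathcal F_k$ and $\mathcal G_{k-1}$. Davydov's inequality [8] bounds a covariance by $C\alpha^{1/2}$ times the product of the $L^4$ norms, where $\alpha$ is the strong mixing coefficient. By (2.4), any functions $f_k$ of $(\Delta_k,\Delta'_k)$ therefore satisfy
$$\operatorname{Var}_Q\sum f_k\le C\sum\|f_k\|_{L^4(Q)}^2 .$$
The $L^4(Q)$ norms of the $Y_k'$ are bounded, by (H) and (2.6). This gives the variance bound in item 1, and also
$$\operatorname{Var}_Q\sum_{k>K}\xi_k\le C\sum_{k>K}(b_k-I)^2 .$$
Item 2 follows, because $R(\mathcal D_K,\partial B(n))=\sum_{k>K}\xi_k$ unless $\Delta_k>b_k\Delta_k'$ for some $k>K$. If $F(I)>1/2$, all $\xi_k$ vanish. ∎

Suppose that $\sum(a_k-I)^2<\infty$ and $\lambda<\infty$. Define
$$\kappa_K=\sum_{k\le K}\mathbb E_{\nu_\lambda}\xi_k,\qquad Z_K=R(0,\mathcal D_K)-\kappa_K\qquad(K\le N);$$
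these do not depend on $n$. Let $n'\to\infty$ in item 2, and note that $\mathbb E_{\nu_\lambda}\xi_{N+1}\to0$. We find a variable $Z$ such that
$$Z_K\to Z\quad\text{and}\quad T_n-I\tau_n-\kappa_N\to Z\qquad\text{in }\nu_\lambda\text{-probability}.\tag{2.7}$$
If $F(I)>1/2$, then moreover $\nu_\lambda(Z_K\neq Z)\to0$. This is the variable $Z$ of Theorem 1.3; in item 1 there, $I=0$ and we take $\lambda=0$.

### 2.3 Step 3: independent summands

This step adapts the construction of [5, Sec. 2.2], and the next lemma is a version of an estimate from that paper.

**Lemma 2.4.** *For $j$ large and deterministic circuits $D^-\subset B_{3j+1}\setminus B_{3j}$ and $D^+\subset B_{3j+3}\setminus B_{3j+2}$, each of the following events has $\mathbb P$-probability at least $c$:*
$$\{\tau(D^-,D^+)=0\},\qquad\{\tau(D^-,D^+)=1,\ a_{7j}\le T(D^-,D^+)\le b_j\}.\tag{2.8}$$

*Proof.* The first bound follows from RSW. For the second, let $\mathcal K$ be the set of vertices joined to $B_{3j}$ by open paths, and reveal the edges touching $\mathcal K$. By RSW, with probability at least $c$, the set $\mathcal K$ is contained in $B_{3j+2}$ and contains an open circuit $D$ surrounding $B_{3j+1}$.

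Resample the revealed edges. With conditional probability at least $c$, the new configuration has an open path from $B_{3j}$ to $\partial B_{3j+3}$. After its last visit to $\mathcal K$, all edges of this path but the first are open in the original configuration. Then
$$\tau(D^-,D^+)=\tau(D,\partial B_{3j+3})=1,\qquad T(D^-,D^+)\le T(D,\partial B_{3j+3}).$$
By Lemma 2.2, the last quantity is at most $b_j$ outside probability $Ce^{-cj}$. Finally, the probability that some edge of $B_{3j+3}$ has weight in $(0,a_{7j})$ is at most $C2^{6j}2^{-7j}$. ∎

Fix a large $j_1$ and consider indices $j_1\le j\le N/3-1$. When they exist, let $\mathcal C_j^-$ be the innermost open circuit in $B_{3j+1}\setminus B_{3j}$ and $\mathcal C_j^+$ the outermost one in $B_{3j+3}\setminus B_{3j+2}$. Call $j$ *active* if both exist and one of the events (2.8) holds for this pair. For active $j$, put
$$X_j=T(\mathcal C_j^-,\mathcal C_j^+),\qquad R_j=X_j-I\mathbf 1_{\{X_j>0\}} .$$
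Let $\mathcal H$ be generated by the set of active indices, their circuits, and the weights of all edges not strictly between $\mathcal C_j^-$ and $\mathcal C_j^+$ for an active $j$.

By (2.1), both $T_n-\sum X_j$ and $T_n-I\tau_n-\sum R_j$ are $\mathcal H$-measurable. The choice of $\mathcal C_j^\pm$ does not involve the edges between them. Therefore, under $Q=Q_{n,\lambda}$ and given $\mathcal H$, the $X_j$ are independent, take values in $\{0\}\cup[a_{7j},b_j]$, and satisfy
$$Q(X_j=0\mid\mathcal H)\ge c,\qquad Q(X_j>0\mid\mathcal H)\ge ce^{-\lambda b_j}.\tag{2.9}$$
In particular,
$$\operatorname{Var}(X_j\mid\mathcal H)\ge ce^{-\lambda b_j}a_{7j}^2,\qquad\operatorname{Var}(R_j\mid\mathcal H)\ge ce^{-\lambda b_j}(a_{7j}-I)^2.\tag{2.10}$$

Let $O_j$ be the event that both circuits exist and an open path joins $B_{3j}$ to $\partial B_{3j+3}$. These events are decreasing and independent, have probability at least $c$, and imply that $j$ is active. By (H), every lower-tail bound for a nonnegative weighted sum of the $\mathbf 1_{O_j}$ under $\mathbb P$ holds for the corresponding sum over active indices under $Q$.

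Chebyshev's inequality now gives the following when $\sigma_n\to\infty$. For each fixed $j_2$, outside an event of $Q$-probability $O(\sigma_n^{-2})$,
$$\sum_{j>j_2\text{ active, even}}a_{7j}^2\ge c\sigma_n^2\qquad\text{and}\qquad\sum_{j>j_2\text{ active, odd}}a_{7j}^2\ge c\sigma_n^2.\tag{2.11}$$
The constant $c$ does not depend on $j_1,j_2,\lambda$, and the error bound is uniform in $\lambda$.

**Lemma 2.5.** *If $\sum(a_k-I)^2<\infty$ and $F(I)=1/2$, then $Z$ is atomless under $\nu_\lambda$.*

*Proof.* Now $a_k>I$ for all $k$. Fix $J$. For active $j\le J$, the variable $R_j$ is zero or at least $a_{7J}-I$, each with conditional probability bounded below. The Kolmogorov–Rogozin inequality [17] shows that, given $\mathcal H$, the variable $T_n-I\tau_n$ falls in any given interval of length $(a_{7J}-I)/2$ with probability at most $C_\lambda(\#\{\text{active }j\le J\})^{-1/2}$. The number of these indices diverges in probability as $J\to\infty$, uniformly over $n$ with $N\ge3J+3$. By Lemma 2.3(2), the law of $T_n-I\tau_n$ under $Q_{n,\lambda}$, suitably centered, converges to that of $Z$. ∎

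### 2.4 Step 4: sufficiency of (1.1)

We begin with a reduction similar to the one in [5, Sec. 2.1].

**Lemma 2.6.** *We have $\mathbb P_n\to\widetilde\nu$ provided that*
$$\mathbb P_n(T_n\le L_n-\delta)\to0\qquad\text{for every }\delta>0\text{ with }F(\delta)>1/2.\tag{2.12}$$

*Proof.* Fix $K$, and let $u=T(0,\partial B_K)$ and $v=T(\partial B_K,\partial B(n))$. Then $T_n\ge u+v$, and $T_n=v$ when all edges of $B_K$ are open. Hence the density of $\mathbb P_n$ on $\mathcal F_K$ is at most $C_K\,\mathbb P_n(T_n\le L_n-x)$, evaluated at $x=u$. Almost surely $F(u)>1/2$ on $\{u>0\}$, so bounded convergence gives $\mathbb P_n(u>0)\to0$.

Thus $T(0,\mathcal D_K)=0$ with $\mathbb P_n$-probability tending to one. Given this event and $\mathcal G_K$, the weights inside $\mathcal D_K$ have law $Q_\infty^{\mathcal D_K}$. Apply (H), (2.2) and Lemma 2.1, and let $K\to\infty$. ∎

If $L_n\to0$, then (2.12) is immediate. There are two other cases.

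**The case $I>0$.** Here we use the resampling argument of [5]. Choose $j_1$ with $b_{j_1}\le\delta$. For active $j$, conditional independence and (2.9) give
$$\mathbb P(T_n\le L_n,\ X_j>0\mid\mathcal H)\ge c\,\mathbb P(T_n\le L_n-\delta\mid\mathcal H).$$
On $\{T_n\le L_n\}$, at most $L_n/I$ of the $X_j$ are positive. Sum over $j$, take expectations, and use Harris' inequality. For large $n$,
$$\frac{L_n}I\,\mathbb P(T_n\le L_n)\ge c\sum_j\mathbb P(O_j,\ T_n\le L_n-\delta)\ge cN\,\mathbb P(T_n\le L_n-\delta).$$
So (2.12) holds if $L_n=o(\log n)$.

**The case $I=0$.** Define $\overline T_n$ and $\overline Y_k$ from the weights $t_e\wedge1$. Then $\overline Y_k$ is increasing and $Y_k\wedge1\le\overline Y_k\le Y_k\wedge Y_k'$. By (2.6),
$$\sum_{k\le N+1}\mathbb E\overline Y_k^{\,2}\le C\sigma_n^2 .$$

Let group $k$ consist of the edges of $B_k$ that are not edges of $B_{k-1}$. If two configurations $\omega,\omega'$ differ only in group $k$, they have the same circuits $\mathcal D_{k-1}$ and $\mathcal D_k^+$. Consequently
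$$T_n(\omega)-T_n(\omega')\le Y_k(\omega),\qquad \overline T_n(\omega)-\overline T_n(\omega')\le\overline Y_k(\omega).\tag{2.13}$$
Fix an independent copy of $\omega$. Let $\omega^{(k)}$ take group $k$ from the copy, and let $\omega^{[k]}$ take groups $0,\dots,k$ from it. For bounded $\mathcal F_{N+1}$-measurable $f$ and $g$, telescoping and symmetry give the standard identity (see [3])
$$\operatorname{Cov}(f,g)=\frac12\sum_{k=0}^{N+1}\mathbb E\big[(f(\omega)-f(\omega^{(k)}))\,(g(\omega^{[k-1]})-g(\omega^{[k]}))\big].\tag{2.14}$$

Take $f=(L_n-T_n)_+\wedge1$ and $g=\overline T_n$. By (2.13), the $k$th product is at most, in absolute value,
$$\big(\overline Y_k(\omega)+\overline Y_k(\omega^{(k)})\big)\big(\overline Y_k(\omega^{[k-1]})+\overline Y_k(\omega^{[k]})\big)\big(\mathbf 1_{\{T_n(\omega)\le L_n\}}+\mathbf 1_{\{T_n(\omega^{(k)})\le L_n\}}\big).$$
The first two factors are increasing and the third is decreasing. The Harris and Cauchy–Schwarz inequalities give $|\operatorname{Cov}(f,\overline T_n)|\le C\sigma_n^2\,\mathbb P(T_n\le L_n)$. Since $\overline T_n\le L_n$ wherever $f>0$,
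$$(\mathbb E\overline T_n-L_n)\,\mathbb Ef\le-\operatorname{Cov}(f,\overline T_n)\le C\sigma_n^2\,\mathbb P(T_n\le L_n).\tag{2.15}$$

It remains to compare $\mathbb E\overline T_n$ with $m_n$. Taking $f=g=\overline T_n$ in (2.14) gives $\operatorname{Var}\overline T_n\le C\sigma_n^2$. Also
$$T_n-\overline T_n\le\sum_k\Delta_k\mathbf 1_{\{\Delta_k>1\}}\le\sum_{k\le N+1}Y_k^2 .$$
By (2.6) and Borel–Cantelli, the right side is at most $\sum_{k\le N+1}(b_kY_k')^2$ plus a fixed a.s. finite variable. As $\sigma_n\ge a_2>0$, we conclude that $m_n\le\mathbb E\overline T_n+C\sigma_n^2$. So whenever the denominator is positive, (2.15) yields
$$\mathbb P_n(T_n\le L_n-\delta)\le\frac{C\sigma_n^2}{(\delta\wedge1)\,(m_n-L_n-C\sigma_n^2)} .$$
This proves (2.12) in the second case of (1.1).

### 2.5 Step 5: bounded tilts

Assume in this step that $\sigma_n\to\infty$ and $\lambda_n\to\lambda<\infty$, and write $Q=Q_{n,\lambda_n}$. Constants may depend on $\sup_n\lambda_n$, but not on the integer $K$ below. With $g_n(x)=e^{-\lambda_nx}\mathbf 1_{\{x\ge0\}}$, we have
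$$\mathbb P_n(E)=\frac{\Phi_n(E)}{\Phi_n(\Omega)},\qquad\text{where }\Phi_n(E)=\sigma_n\,\mathbb E_Q[\mathbf 1_E\,g_n(L_n-T_n)]\tag{2.16}$$
and $\Omega$ is the whole space. Fix $K$ and take $j_1\ge K$, so that $\mathcal F_K\subset\mathcal H$. Let $V=L_n-T(\mathcal D_K,\partial B(n))$. For each of the finitely many circuits $D\subset B_K$, define the measure
$$\mu_{n,D}(dx)=\sigma_n\,Q(\mathcal D_K=D,\ V\in dx).$$
When $I>0$, put $\theta_n=\big\langle L_n-\sum_{k\le N+1}\mathbb E_Q\xi_k\big\rangle$.

**Lemma 2.7.**

1. *As $n\to\infty$, uniformly in $x\in\mathbb R$ and $H\in\mathcal H$,*
$$\sigma_nQ(H,\ V\in[x,x+1])\le CQ(H)+o(1).$$
*The same holds with $L_n-T_n$ in place of $V$.*

2. *If $L_n$ is a median under $Q$, then $\liminf_n\sigma_nQ(0\le L_n-T_n\le A)\ge cA-C$ for each $A>0$.*

3. *Let $h=I$, or let $h>0$ be arbitrary if $\sum(a_k-I)^2=\infty$. For each compactly supported Lipschitz function $\psi$,*
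$$\sup_y\Big|\int[\psi(x-y)-\psi(x-y-h)]\,\mu_{n,D}(dx)\Big|\to0 .$$

4. *If $\sum(a_k-I)^2<\infty$ and $\epsilon>0$, then*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\sum_D\sup_x\mu_{n,D}\{z\in[x,x+1]:\operatorname{dist}(z-\theta_n-\kappa_K,\,I\mathbb Z)>\epsilon\}=0 .$$
*If $F(I)>1/2$, this also holds for $\epsilon=0$.*

*Proof.* We use the Berry–Esseen theorem [17] in the following form. A sum of independent variables bounded by $b$, with variance $s^2$, has distribution function within $Cb/s$ of the Gaussian one with the same mean and variance.

*Item 1.* On the event (2.11), the bound (2.10) shows that $\sum X_j$ has conditional probability at most $C/\sigma_n$ of lying in any given unit interval. The same is true of the sum over $j>j_2$, and of the sum over either parity. The complement of (2.11) has probability $o(1/\sigma_n)$, so item 1 follows.

*Item 2.* By Lemma 2.3(1), $(T_n-L_n)/\sigma_n$ is tight. The conditional variance $s^2$ of $T_n$ given $\mathcal H$ is at most $C\sigma_n^2$. So with probability at least $1/2$, we have both $s\ge c\sigma_n$ and $|\mathbb E_Q[T_n\mid\mathcal H]-L_n|\le C\sigma_n$. Apply Berry–Esseen on this event.

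*Item 3.* Let $S=\sum_{j\le j_2}X_j$. Given $\mathcal H$, it is independent of $V+S$. On (2.11), the function
$$u(z)=\sigma_n\,\mathbb E_Q[\psi(V+S-z-y)\mid\mathcal H]$$
is bounded and Lipschitz, with constants independent of $n,y,j_2$. We must compare the conditional means of $u(S)$ and $u(S+h)$. It suffices, given $\epsilon>0$, to choose $j_2$ independent of $n$ and couple $(X_j)$ with a conditional copy $(\widetilde X_j)$ so that $|S-\widetilde S-h|\le2\epsilon$ with probability at least $1-2\epsilon$.

We use a coupling of Ornstein's type, with two successive windows of indices. In each window the copies are independent until a stopping time. At all other indices they are equal.

The first window is used only when $\sum(a_k-I)^2=\infty$. It starts at an index with $b_j-I\le\epsilon$. The walk $\sum(R_j-\widetilde R_j)$ is symmetric and has steps of size at most $\epsilon$. By (2.10), its conditional variance diverges in probability with the length of the window, uniformly in large $n$. By reflection, it reaches $[h,h+\epsilon]$ with at least twice the probability that its final value exceeds $h+\epsilon$. By Berry–Esseen, it therefore does so with probability at least $1-\epsilon$ if the window is long. We stop it at that time.

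Now $\sum(X_j-\widetilde X_j)$ is within $\epsilon$ of $h+mI$, for an integer $m$ bounded by the length of the window. If the first window was omitted, then $h=I$ and this holds with $m=-1$. If $I=0$, we are done.

Otherwise, consider $\sum(\mathbf 1_{\{X_j>0\}}-\mathbf 1_{\{\widetilde X_j>0\}})$ over a second window. It is a lazy simple random walk that moves with probability at least $c$ at each active index. Choose the length so that it hits $-m$ with probability at least $1-\epsilon$, wherever the window is placed. Then place the window so far out that the sum of $b_j-I$ over it is at most $\epsilon$. Stopping at $-m$ completes the coupling.

*Item 4.* Write $R^K=R(\mathcal D_K,\partial B(n))$. Modulo $I$,
$$V-\theta_n-\kappa_K\equiv-\Big(R^K-\sum_{k>K}\mathbb E_Q\xi_k\Big)+\Big(\sum_{k\le K}\mathbb E_Q\xi_k-\kappa_K\Big).$$
The last bracket tends to zero as $n\to\infty$, by Proposition 1.2. Decompose
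$$R^K=\mathbb E_Q[R^K\mid\mathcal H]+\zeta_0+\zeta_1,$$
where $\zeta_0$ and $\zeta_1$ are the conditionally centered sums of the $R_j$ over even and odd $j$. Their conditional variances are at most $\sum_{j\ge K}(b_j-I)^2$, which tends to zero with $K$.

By Lemma 2.3(2), the event that $\mathbb E_Q[R^K\mid\mathcal H]$ differs from $\sum_{k>K}\mathbb E_Q\xi_k$ by more than $\epsilon/4$ has probability tending to zero with $K$. Apply item 1 to its intersection with $\{\mathcal D_K=D\}$. For the event $\{|\zeta_i|>\epsilon/4\}$, use Chebyshev's inequality, and obtain the factor $C/\sigma_n$ from the summands of the other parity. Summing over $D$ proves the claim.

If $F(I)>1/2$, then the $\zeta_i$ and the last bracket vanish, and the argument works with $\epsilon=0$. ∎

We now identify the limit.

**The case $\lambda=0$.** By item 2, $\Phi_n(\Omega)\to\infty$. (For those $n$ with $\lambda_n=0$ and $\mathbb P(T_n\le L_n)\ge1/2$, it is at least $\sigma_n/2$.) By item 1 and (2.16), $\mathbb P_n(T_n\le L_n-x)\to1$ for every $x$. The density of $\mathbb P_n$ on $\mathcal F_K$ is at least $\mathbb P_n(T_n\le L_n-x)$, evaluated at $x=\sum_{e\subset B_K}t_e$. Scheffé's lemma gives $\mathbb P_n\to\mathbb P$.

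From now on $\lambda>0$, and $g(x)=e^{-\lambda x}\mathbf 1_{\{x\ge0\}}$. Item 2 gives $\liminf\Phi_n(\Omega)>0$. Fix $r$ and let $E\in\mathcal F_r$. Below, $o(1)$ denotes an error that vanishes when $n\to\infty$ and then $K\to\infty$, uniformly in $E$.

By item 1, we may replace $g_n$ by $g$ and discard the circuits that do not surround $B_{\lfloor K/2\rfloor}$. Then (M) gives
$$\Phi_n(E)=\sum_D\mathbb E_{Q^D_\lambda}\Big[\mathbf 1_E\int g(x-T(0,D))\,\mu_{n,D}(dx)\Big]+o(1),\tag{2.17}$$
where the sum is over the remaining circuits.

**The case $\sum(a_k-I)^2=\infty$.** By items 1 and 3, every vague limit point of $\mu_{n,D}$ is a multiple of Lebesgue measure. Since $g$ decays exponentially, bounded convergence allows us to replace the integral in (2.17) by $w_{n,D}=\int g\,d\mu_{n,D}$. Item 1 bounds $\sum_Dw_{n,D}$, and Lemma 2.1 gives
$$\Phi_n(E)=\nu_\lambda(E)\sum_Dw_{n,D}+o(1).$$
Dividing by the same expression for $\Omega$ shows that $\mathbb P_n\to\nu_\lambda$.

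**The case $\sum(a_k-I)^2<\infty$.** Here $I>0$. Take $\epsilon\in(0,I/4)$ if $F(I)=1/2$, and take $\epsilon=0$ otherwise. Put $y_j=\theta_n+\kappa_K+jI$. Choose a Lipschitz function $\psi:\mathbb R\to[0,1]$ that equals one on $[-I/4,I/4]$ and vanishes off $[-I/2,I/2]$, and let
$$w_{n,D}=\int\psi(x-y_0)\,\mu_{n,D}(dx).$$
By items 3 and 4, up to errors contributing $o(1)$ to (2.17), the measure $\mu_{n,D}$ gives mass $w_{n,D}$ to each interval $[y_j-\epsilon,y_j+\epsilon]$ and no mass to the rest of the line.

Let
$$G(x)=\sum_{j\in\mathbb Z}g(x+jI)=\frac{e^{-\lambda\langle x\rangle}}{1-e^{-\lambda I}} .$$
For $|x-y|\le\epsilon$,
$$e^{-2\lambda\epsilon}g(x-\epsilon)\le g(y)\le e^{2\lambda\epsilon}g(x+\epsilon),\tag{2.18}$$
and the same holds for $G$. On $\{\mathcal D_K=D\}$ we have $T(0,D)-\kappa_K\equiv Z_K$ modulo $I$. Therefore
$$\Phi_n(E)\le e^{2\lambda\epsilon}\sum_Dw_{n,D}\,\mathbb E_{\nu_\lambda}\big[\mathbf 1_E\,G(\theta_n-Z_K+\epsilon)\mid\mathcal D_K=D\big]+o(1).$$

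By item 1, $\limsup_nw_{n,D}\le C\nu_\lambda(\mathcal D_K=D)$. So (2.7) and (2.18) let us replace $Z_K$ by $Z_{\lfloor K/4\rfloor}$, at the cost of one more shift by $\epsilon$. The integrand is now bounded and $\mathcal F_{\lfloor K/4\rfloor}$-measurable, so Lemma 2.1 removes the conditioning. A last use of (2.7) and (2.18) gives, with $w_n=\sum_Dw_{n,D}$,
$$\Phi_n(E)\le e^{6\lambda\epsilon}\,w_n\,\mathbb E_{\nu_\lambda}[\mathbf 1_E\,G(\theta_n-Z+3\epsilon)]+o(1).$$
The same argument gives the reverse inequality with $-\epsilon$ in place of $\epsilon$.

If $F(I)>1/2$, then $\epsilon=0$ and the two bounds agree. Otherwise $Z$ is atomless by Lemma 2.5, so
$$\sup_\theta\ \mathbb E_{\nu_\lambda}\big|G(\theta-Z\pm3\epsilon)-G(\theta-Z)\big|\to0\qquad\text{as }\epsilon\to0 .$$
In both cases, (2.16) gives $\mathbb P_n-\nu_{\lambda,\theta_n}\to0$.

### 2.6 Step 6: completion of the proofs

**Suppose $\sum a_k^2=\infty$.** Step 5 proves Theorem 1.3 for $\lambda<\infty$. We claim that $\lambda_n\to\infty$ implies (1.1). By Step 4, this settles the case $\lambda=\infty$.

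If $I>0$, the RSW bound $\mathbb P(T_n=0)\ge n^{-C}$ gives
$$\tfrac12\le Q_{n,\lambda_n}(T_n\ge L_n)\le n^Ce^{-\lambda_nL_n},$$
so $L_n=o(\log n)$.

If $I=0$, let $M_n(s)$ be the mean of $T_n$ under $Q_{n,s}$, and fix $\Lambda>1$. The law of $T_n$ under $Q_{n,s}$ decreases stochastically in $s$. Hence $Q_{n,\Lambda}(T_n\ge L_n)\ge1/2$ for large $n$, and Lemma 2.3(1) gives
$$L_n\le M_n(\Lambda)+C\sigma_n .$$
Choose $j_2$ with $\Lambda b_{j_2}\le1$. By (2.10) and (2.11), for large $n$ and all $s\in[1,\Lambda]$,
$$-M_n'(s)=\operatorname{Var}_{Q_{n,s}}T_n\ge c\sigma_n^2,$$
with $c$ independent of $\Lambda$. Also $M_n(1)\le m_n+1$, because $x_+e^{-x}\le1/e$ and $\mathbb Ee^{-(T_n-m_n)}\ge1/2$. Thus
$$\liminf_n\frac{m_n-L_n}{\sigma_n^2}\ge c(\Lambda-1).$$
Since $\Lambda$ is arbitrary, the claim follows.

If (1.1) fails, the claim provides a subsequence along which $\lambda_n\to\lambda<\infty$. The density of $\nu_{\lambda,\theta}$ with respect to $\nu_\lambda$ is at least $e^{-\lambda I}$. So Step 5 and (2.3) show that $\limsup\mathbb P_n(T_1>0)>0$, whereas $\widetilde\nu(T_1>0)=0$. This proves necessity in Theorem 1.1.

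**Suppose $\sum a_k^2<\infty$.** Then $I=0$. By (2.7) and Lemma 2.5, $T_n-z_n\to Z$ in $\mathbb P$-probability, where $z_n=\kappa_N$ and $Z$ is atomless. Along any subsequence with $L_n-z_n\to z\in[-\infty,\infty]$,
$$\mathbb P\big(\{T_n\le L_n\}\,\triangle\,\{Z\le z\}\big)\to0 .$$
This proves Theorem 1.3(1) for $q>0$. The limit is absolutely continuous with respect to $\mathbb P$ and has no infinite open cluster, so it is not $\widetilde\nu$.

It remains to show that $\limsup\mathbb P(T_n\le L_n)>0$ whenever (1.1) fails. This gives both necessity in Theorem 1.1 and, by Step 4, the case $q=0$.

If (1.1) fails, then along a subsequence one of the following holds:

- $\rho=\infty$ a.s., and $m_n-L_n$ is bounded above;
- $\rho<\infty$ a.s., and $L_n$ is bounded away from zero.

Let $v=T(\partial B_K,\partial B(n))$, so that $v\le T_n-T_{2^K}$. In the first case, $T_n-m_n$ is tight and $T_{2^K}\to\infty$ as $K\to\infty$. In the second, $v\le\rho-T_{2^K}\to0$. Either way, we can fix $K$ with $\mathbb P(v\le L_n)\ge1/2$ for large $n$ in the subsequence. Opening all edges of $B_K$ gives $\mathbb P(T_n\le L_n)\ge c_K>0$. Theorems 1.1 and 1.3 are proved. ∎

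## 3. Lemma on Bernoulli geodesics

We now prove Lemma 2.2. The idea of rerouting a $\tau$-geodesic through edges of low weight is due to Damron, Hanson and Lam [6], who built on [14]. We give a direct argument that yields the quantitative form needed above.

We use the universal arm exponents of critical planar percolation; see [14, Lem. 5], [16, Secs. 5.2 and 8.1] and [10]. Here arms are open paths or closed dual paths, and disjoint arms share no edge. For an annulus whose radii have ratio $M$, each of the following events has probability at most $CM^{-2}$:

- five disjoint arms, of types open, closed, open, closed, closed;
- three arms in a half-plane, of types closed, open, closed.

*Proof of Lemma 2.2.* Let $M\ge10$ be a large integer. For $i\ge1$, put
$$A_i(x)=x+\big(B(M^{i+1})\setminus B(M^i)\big).$$

Call $i$ *bad for $x$* if $A_i(x)$ has two open crossings such that every path in $A_i(x)$ between them contains at least two closed edges. By duality, each of the two sectors between the crossings then contains two edge-disjoint closed dual crossings. Reimer's inequality [18], the five-arm bound and RSW show that this has probability at most $M^{-2-\beta}$, for some fixed $\beta\in(0,1/2)$ and all large $M$.

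For $x\in\partial B(n)$, call $i$ *boundary-bad for $x$* if some open crossing of $A_i(x)$ lies in $B(n)$ and is not joined to $\partial B(n)$ by an open path in $A_i(x)$. This forces three arms in a half-plane, so its probability is at most $M^{-1-\beta}$. For fixed $x$, different indices $i$ are independent.

Choose $\delta>0$ with $(2+\beta)(1-10\delta)>2$. Let $h$ be least with $M^h\ge2^{(1+c_1)k}$, and put $h_j=\lfloor(1-\delta^j)h\rfloor$ for $j=0,1,2,3$. Fix an $M^{h_2}$-net of $\partial B(n)$ with at most $CM^{h-h_2}$ points. For large $M$, the following hold outside probability $Ce^{-ch}$.

- **(a)** For $j=0,1$ and every $x\in M^{h_j}\mathbb Z^2\cap B(2M^h)$, at least $10\delta(h-h_j)$ indices in $(h_j,h]$ are not bad for $x$.
- **(b)** For every $x$ in the net, at least $10\delta(h-h_2)$ indices in $(h_2,h]$ are not boundary-bad for $x$.

Indeed, with $\ell=h-h_j$, a union bound shows that (a) fails with probability at most $CM^{2\ell}\,2^\ell M^{-(2+\beta)(1-10\delta)\ell}$. The computation for (b) is the same, with $M^\ell$ and $1+\beta$ in place of $M^{2\ell}$ and $2+\beta$.

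Take $c_1$ small and $k$ large, so that $c_1k\le\delta^3h$ and $2^{(1-c_1)k}\ge M^{h_3}$. Assume (a) and (b). Let $D,D'$ be as in the lemma, and let $\gamma$ be a $\tau$-geodesic from $D$ to $D'$ lying within $D'$. It has at most $\delta^3h$ closed edges, and we may assume it has at least one.

**The closed edges of $\gamma$ are far apart.** First let $D'=\partial B(n)$, and suppose that a closed edge $e$ of $\gamma$ is within distance $M^{h_2}$ of $D'$. Take a net point $x$ with $e\subset x+B(M^{h_2+1})$. For $h_2<i\le h_3-2$, the union of $D$ and the part of $\gamma$ before $e$ crosses $A_i(x)$. Unless this annulus contains a closed edge of $\gamma$, the crossing is open, and optimality of $\gamma$ makes $i$ boundary-bad. So at most $2\delta^3h+3$ indices in $(h_2,h]$ are not boundary-bad, contradicting (b).

Consequently, for either type of $D'$, the open clusters of both endpoints of $\gamma$ have diameter at least $M^{h_2}$.

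Next suppose that two closed edges of $\gamma$ are within distance $M^{h_1}$ of each other. Choose $x\in M^{h_1}\mathbb Z^2$ with both edges in $x+B(M^{h_1+1})$. For $h_1<i\le h_2-2$, the part of $\gamma$ before the first edge and the part after the second, each extended in the open cluster of the corresponding endpoint, both cross $A_i(x)$. Unless the annulus contains a closed edge of $\gamma$, optimality makes $i$ bad. So at most $2\delta^2h+3$ indices in $(h_1,h]$ are not bad, contradicting (a).

It follows that each closed edge of $\gamma$ joins two open clusters $\mathcal K,\mathcal K'$ of diameter at least $M^{h_1}$. They are distinct by optimality.

**The two clusters are joined by many edges.** Let $S$ be the set of vertices of $\mathcal K$ with a neighbor in $\mathcal K'$. Say that $i$ is *occupied* for $y\in S$ if $A_i(y)\cap S\ne\emptyset$. If $i\le h_1-2$, both clusters cross $A_i(y)$, so $i$ is occupied unless it is bad for $y$. By (a) with $j=0$, every $y\in S\cap B(2M^h)$ has at least $5\lceil\delta h\rceil$ occupied indices in $[1,h_1-2]$.

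We use the following deterministic fact:

*If $x\in S$ and every point of $S\cap(x+B(M^{i+2}))$ has at least $5m$ occupied indices in $[1,i]$, then this set has at least $2^m$ points.*

This is clear for $m=0$. For the inductive step, let $j\le i$ be the largest occupied index of $x$, and pick $z\in S\cap A_j(x)$. The boxes $x+B(M^{j-1})$ and $z+B(M^{j-1})$ are disjoint and lie in $x+B(2M^{j+1})$.

A point $y\in S$ in either box has no occupied index $l\in[j+2,i-1]$. Otherwise one of $l-1,l,l+1$ would be occupied for $x$, contrary to the choice of $j$. Thus the occupied indices of $y$ in $(j-3,i]$ are among $j-2,j-1,j,j+1,i$. At least $5(m-1)$ therefore lie in $[1,j-3]$. By induction, each box contains at least $2^{m-1}$ points of $S$, which proves the fact.

Apply it with $i=h_1-2$, at the endpoint in $\mathcal K$ of the closed edge of $\gamma$. We find that at least $2^{\delta h}$ edges join $\mathcal K$ to $\mathcal K'$.

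**One of these edges has low weight.** Condition on the set of open edges, and put $\ell=\lfloor\delta h/2\rfloor$. Each closed edge independently has weight at most $a_\ell$ with probability at least $2^{-\ell}$. At most $CM^{2h}$ pairs of clusters are joined by an edge in $B(M^h)$. So outside probability $CM^{2h}\exp(-2^{\delta h/2})$, every such pair that is joined by at least $2^{\delta h}$ edges is joined by one of weight at most $a_\ell\le b_k$.

Replace each closed edge of $\gamma$ by such an edge, and connect the replacements by open paths in the successive clusters. This gives $T(D,D')\le b_k\,\tau(D,D')$. ∎

## References

1. A. Auffinger, M. Damron and J. Hanson, *50 Years of First-Passage Percolation*, AMS, 2017.
2. E. Cator and P. A. Ferrari, Gibbs conditioning principle for log-concave independent random variables, arXiv:2512.24910.
3. S. Chatterjee, A new method of normal approximation, *Ann. Probab.* 36 (2008).
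4. M. Damron, J. Hanson, D. Harper and W.-K. Lam, Transitions for exceptional times in dynamical first-passage percolation, *Probab. Theory Related Fields* 185 (2023).
5. M. Damron, J. Hanson, D. Harper and W.-K. Lam, Exceptional behavior in critical first-passage percolation and random sums, arXiv:2308.10114.
6. M. Damron, J. Hanson and W.-K. Lam, Universality of the time constant for 2D critical first-passage percolation, *Ann. Appl. Probab.* 33 (2023).
7. M. Damron, W.-K. Lam and X. Wang, Asymptotics for 2D critical first passage percolation, *Ann. Probab.* 45 (2017).
8. Yu. A. Davydov, Convergence of distributions generated by stationary stochastic processes, *Theory Probab. Appl.* 13 (1968).
9. D. Dolgopyat, A local limit theorem for sums of independent random vectors, *Electron. J. Probab.* 21 (2016).
10. H. Duminil-Copin, I. Manolescu and V. Tassion, Planar random-cluster model: fractal properties of the critical phase, *Probab. Theory Related Fields* 181 (2021).
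11. G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.
12. N. Holden and M. Lehmkuehler, Liouville quantum gravity weighted by conformal loop ensemble nesting statistics, arXiv:2204.09905.
13. H. Kesten, The incipient infinite cluster in two-dimensional percolation, *Probab. Theory Related Fields* 73 (1986).
14. H. Kesten, V. Sidoravicius and Y. Zhang, Almost all words are seen in critical site percolation on the triangular lattice, *Electron. J. Probab.* 3 (1998).
15. H. Kesten and Y. Zhang, A central limit theorem for "critical" first-passage percolation in two dimensions, *Probab. Theory Related Fields* 107 (1997).
16. P. Nolin, Near-critical percolation in two dimensions, *Electron. J. Probab.* 13 (2008).
17. V. V. Petrov, *Limit Theorems of Probability Theory*, Oxford University Press, 1995.
18. D. Reimer, Proof of the van den Berg–Kesten conjecture, *Combin. Probab. Comput.* 9 (2000).
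19. Y.-F. Song et al., Nested closed paths in two-dimensional percolation, arXiv:2102.07135.
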